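# Proof of the breakdown of the magnetization plateau of the $S=1/2$ ferromagnetic-ferromagnetic-antiferromagnetic trimerized spin chain near $\Delta=-1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the $S=1/2$ trimerized chain with two isotropic ferromagnetic bonds of strength $\gamma$ and one antiferromagnetic bond of anisotropy $\Delta$ per period. Kitazawa and Okamoto concluded from bosonization and numerical diagonalization that its plateau at one third of the saturation magnetization disappears at a finite $\gamma_c(\Delta)$. We prove that this breakdown occurs. The plateau exists when $\gamma/(1+\Delta)$ is small, and it is absent when $(1+\Delta)/\min(\gamma,1)$ is small. The phase boundary is therefore of the exact order $\gamma_c\asymp 1+\Delta$ as $\Delta\to-1$. In the second region we also exclude all other plateaus away from saturation, and show that the magnetization of an interval has at least logarithmically divergent variance. The proof maps the ground state exactly onto a model of integer currents, which is treated by a renormalization argument.

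## 1. Introduction

The quantization condition of Oshikawa, Yamanaka and Affleck [1] tells us where a magnetization plateau of a spin chain may appear. When the condition is satisfied, symmetry does not decide whether it does appear. The existence of a plateau can often be proved by perturbation theory. Its absence is harder to prove, since one must show that an allowed gap is exactly zero.

In this paper we study the open chain of $L$ trimers

$$
H=-\gamma\sum_{j=1}^{L}\left(\mathbf S_{3j-2}\cdot\mathbf S_{3j-1}+\mathbf S_{3j-1}\cdot\mathbf S_{3j}\right)+\sum_{j=1}^{L-1}\left(S^x_{3j}S^x_{3j+1}+S^y_{3j}S^y_{3j+1}+\Delta S^z_{3j}S^z_{3j+1}\right)-hM, \tag{1}
$$

where $\gamma>0$, $-1<\Delta\le1$ and $M=\sum_jS_j^z$. The saturation magnetization is $M_S=3L/2$, and $M=M_S/3$ satisfies the quantization condition.

Hida [2] found a plateau at $M_S/3$ for small $\gamma$. Okamoto [3] argued by bosonization that it vanishes at a Berezinskii-Kosterlitz-Thouless (BKT) transition. Kitazawa and Okamoto [4] located the transition by extrapolating level crossings for $L=4,6,8$, and obtained a line from $(\Delta,\gamma)=(-1,0)$ to $(1,15.4)$. Density-matrix renormalization group calculations followed [5]. Finite-size data cannot exclude a very narrow plateau, and to our knowledge its absence has not been proved for any $\gamma>0$ and $\Delta>-1$.

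We write $M_I$ for the magnetization of an interval $I$ of $|I|$ trimers.

**Theorem.** *(a) There is an absolute constant $c_1>0$ such that, for $\gamma\le c_1(1+\Delta)$, there is a plateau at $M_S/3$ of width at least $(1+\Delta)/4$.*

*(b) For every $\mu\in(0,1)$ and $\alpha>0$ there is $c_2>0$ such that the following hold whenever*

$$0<1+\Delta\le c_2\min(\gamma,1).$$

*(b1) There is no plateau with $|M|\le\mu M_S$.*

*(b2) Let $|h|\le\mu(1+\Delta)/3$, and take any ground state with definite $M$. If $|I|$ exceeds a constant independent of $L$, and $I$ is at distance at least $|I|$ from the ends of the chain, then for every real $a$*

$$
\mathrm{Prob}\left(|M_I-a|\le\sqrt{\alpha\ln|I|}\right)\le\tfrac13 . \tag{2}
$$

Part (a) is an application of known perturbation theory. The new result is part (b).

The closest rigorous work concerns classical integer-valued surfaces. Fröhlich and Spencer [6] proved their roughness by a multiscale expansion, which Ott and Schweiger [7] extended to tilted solid-on-solid models. Other proofs use correlation inequalities [8, 9], and these cover some disordered models [10]. The world lines of (1) also define a surface, but it is tilted, has hard constraints and has a non-convex interaction, so these theorems do not apply.

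We borrow from [6] the removal of isolated charges with logarithmic test functions. From Garban and Sepúlveda [11] we borrow the view of roughness as a failure of statistical reconstruction. The treatment of sparse defects is of the kind used by Gács [12].

In section 2 we give a criterion for the absence of a plateau and prove (a). In section 3 we estimate finite-size energies, construct the current model, renormalize it and deduce (b). Section 4 contains a summary and discussion.

## 2. Phase transition

Let $E_n(h)$ be the ground-state energy of $n$ trimers. Cutting a bond changes the energy by a bounded amount. Hence $e(h)=\lim E_n(h)/n$ exists and $|E_n(h)-ne(h)|$ is bounded in $n$. A plateau with magnetization $\bar m$ per trimer is an interval of fields on which the concave function $e$ is affine with slope $-\bar m$. A superscript will denote the restriction of a Hamiltonian to an interval.

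**Lemma 1.** *If $[h-u,h+u]$ lies in a plateau, with $u>0$, then the ground-state expectation of $\big|M_I-\bar m|I|\big|$ at field $h$ is bounded uniformly in $I$ and $L$.*

*Proof.* For either sign,

$$H^I(h)=H^I(h\pm u)\pm uM_I\ge|I|e(h)\pm u\left(M_I-\bar m|I|\right)-\text{const}.$$

Since $M_I$ commutes with $H^I$, we may choose the sign in each sector. Cutting the two bonds at the ends of $I$ gives $H-E_L\ge u\big|M_I-\bar m|I|\big|-\text{const}$. We take the ground-state expectation. ∎

To prove (a), group the spins into cells $(3j-1,3j,3j+1)$. Using an open chain of such cells does not change $e(h)$. At $\gamma=0$ the cells decouple. For $(1+\Delta)/8\le h\le3(1+\Delta)/8$, the ground state of a cell is an up spin times a singlet, with a gap at least $(1+\Delta)/8$.

We use Theorem 1 of [13]. It states that a sum of on-site Hamiltonians with non-degenerate ground states and gaps at least 1 keeps a non-degenerate ground state in every finite volume under a finite-range perturbation, provided that the local terms are smaller than a constant depending only on the range. Thus no level crossing occurs for $\gamma\le c_1(1+\Delta)$, and the magnetization remains $1/2$ per cell. This proves (a).

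For (b), rotate every second trimer by $\pi$ about the $z$ axis and divide $H$ by $\min(\gamma,1)$. Up to a constant we obtain

$$
H=H_0+V,\qquad H_0=\sum_jJ_j\frac{1-T_j}{2}, \tag{3}
$$

$$
V=\varepsilon\sum_jS^z_{3j}S^z_{3j+1}-\tfrac23\varepsilon\left(\rho-\tfrac12\right)M+\varepsilon L\left(\rho-\tfrac12\right)^2,
\qquad
\varepsilon=\frac{1+\Delta}{\min(\gamma,1)},\quad \rho=\frac12+\frac{3h}{2(1+\Delta)} .
$$

Here $T_j$ exchanges the spins $j$ and $j+1$. The couplings have period three and satisfy $\min J_j=1$. We choose one bond with $J_j=1$ in each period, periodically, and call these bonds *weak*. The variables $\nu_j=S_j^z+\frac12$ are regarded as occupation numbers.

From now on $H$, $E_n$ and $e_0=\lim E_n/n$ refer to (3), and

$$\theta=(1-\mu)/4,\qquad \theta\le\rho\le1-\theta .$$

The letters $C,c$ denote positive absolute constants. The symbol $o(1)$ refers to $\varepsilon\to0$ with the auxiliary constants fixed, uniformly in $\gamma$, $\rho$ and $L$.

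We have $|e_0|\le C\varepsilon$. A product state of parallel spins with density $\rho$ shows that $e_0\le0$. On $w$ trimers, the kernel of $H_0$ is the multiplet of maximal spin, and the gap above it is at least $1-\cos(\pi/3w)\ge cw^{-2}$ [14].

## 3. Analytical method and results

### 3.1. Finite-size behaviour

We first show that cutting the chain costs little energy, although the bonds are not weak compared with $\varepsilon$.

**Lemma 2.** *For small $\varepsilon$ and all $n$, the number $\beta_n=ne_0-E_n$ satisfies $-\varepsilon/4\le\beta_n\le C\varepsilon^{2/3}$.*

*Proof.* The lower bound follows from $E_{n+n'}\ge E_n+E_{n'}-\varepsilon/4$.

Put $w=\lfloor c_0\varepsilon^{-1/3}\rfloor$, with a small absolute constant $c_0$. Choose $n$ with $\beta_n\ge\sup_k\beta_k-\varepsilon w$; the supremum is finite. If $n\le2w$ then $\beta_n\le C\varepsilon w$, and we are done.

Otherwise, delete the terms of $V$ touching the first or last $w$ trimers, which we call the tails. The resulting Hamiltonian $\tilde H$ has ground energy $\tilde E\le E_n+C\varepsilon w$. In its ground state $\tilde\psi$, the energy of the two tails is at most

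$$\tilde E-E_{n-2w}\le C\varepsilon w+\beta_{n-2w}-\beta_n\le C\varepsilon w .$$

By the gap bound, both tails have maximal spin with probability at least $1/2$, if $c_0$ is small.

We now pin the end spins. For a direction $\Omega$, let $P_j$ project spin $j$ onto $\Omega$, and put $Q_j=1-P_j$. On one tail let

$$G=\prod_j(P_j+a_jQ_j).$$

The $a_j$ decrease outwards from 1 to 0 through the values $\cos(\pi i/(2w-2))$, $i=0,\dots,w-1$, and change only across weak bonds. Define $G'$ on the other tail with a direction $\Omega'$. Then

$$
\langle GG'\tilde\psi,(\tilde H-\tilde E)GG'\tilde\psi\rangle=\tfrac12\langle\tilde\psi,[GG',[\tilde H,GG']]\tilde\psi\rangle . \tag{4}
$$

A bond $(j,j+1)$ in the first tail contributes at most the expectation of

$$\tfrac14(a_j-a_{j+1})^2(Q_j+Q_{j+1})\,\hat G^2G'^2,$$

where $\hat G$ is $G$ without the factors $j$ and $j+1$. Put $\mathcal X=\sum_j(1-a_j)Q_j$, and define $\mathcal X'$ likewise. We have $\hat G^2\le e^{4-2\mathcal X}$. For either end $a$ of a step we have $(a_j-a_{j+1})^2\le Cw^{-2}(1-a)+Cw^{-4}$. Hence (4) is at most $Cw^{-2}\langle e^{-\mathcal X-\mathcal X'}\rangle$.

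There are $k\ge w/2$ sites with $a_j\le1/2$. On a multiplet of total spin $S$ of these sites, the average over $\Omega$ of $\exp(-\frac12\sum Q_j)$ is the scalar

$$\frac1{2S+1}\sum_{s=-S}^{S}e^{-(k/2-s)/2}\le \frac Ck .$$

So the average of (4) over $\Omega,\Omega'$ is at most $Cw^{-4}$.

On the other hand $G^2\ge\prod P_j$, whose average is $(3w+1)^{-1}$ times the projection onto maximal spin. So the average of $\|GG'\tilde\psi\|^2$ is at least $cw^{-2}$.

Thus, for some directions, we obtain a normalized state with $\tilde H$-energy at most $\tilde E+Cw^{-2}$ whose end spins point exactly along $\Omega$ and $\Omega'$. Join copies of this state and its mirror image alternately. The joining bonds have zero $H_0$-energy, so that $ne_0\le E_n+C\varepsilon w+Cw^{-2}$. ∎

Lemma 2 and $e_0\le0$ imply that, for disjoint intervals $I_1,\dots,I_s$ with $s\ge1$,

$$
H-E_L\ge\sum_{i=1}^sH^{I_i}-Cs\,\varepsilon^{2/3}. \tag{5}
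$$

To obtain this, cut at the ends of the intervals, and apply the lemma to the remaining segments and to $E_L$.

**Lemma 3.** *If $|I|\ge\varepsilon^{-1/6}$ and $\bar\nu$ is the mean of $\nu_j$ on $I$, then*

$$
\tfrac12H_0^I+V^I\ge\varepsilon|I|\left[(\bar\nu-\rho)^2-o(1)\right]. \tag{6}
$$

*Proof.* Cut $I$ into blocks whose lengths $w$ are of order $\varepsilon^{-1/6}$. Each cut costs at most $\varepsilon/4$. In a block with density $\nu$, the expectation of $V$ in the state of maximal spin is $\varepsilon w[(\nu-\rho)^2+O(1/w)]$.

A unit vector in this sector whose orthogonal component has norm $s$ changes the expectation by at most $C\varepsilon ws$, and has $H_0$-energy at least $cs^2/w^2$. The net loss is at most $C\varepsilon^2w^4=o(\varepsilon w)$. We sum over the blocks and use convexity. ∎

Diagonalizing a $2\times2$ matrix also gives, for real $a$,

$$
a(\nu_j-\nu_{j+1})\le\tfrac14(1-T_j)+2a^2 . \tag{7}
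$$

### 3.2. Mapping onto integer currents

Consider a finite array of *junctions* $z=(x,i)$, with $x+i$ odd, and edges from $(x,i)$ to $(x\pm1,i+1)$. The faces are centred at the points with $x+i$ even. They form a square lattice, which we identify with $\mathbb Z^2$.

A *current model* is a random pair $(\omega,n)$, where $n$ assigns integers to the edges and the conditional law of $n$ given $\omega$ is proportional to $\prod_zW_z(n)$. Each $W_z\ge0$ depends only on $\omega$ and the currents on the edges at $z$.

An integer vector $d$ on these edges is *balanced* if its incoming and outgoing sums agree. Given constants $n_*$ and $p$, we call $z$ *flat* if

$$W_z(n+d)\ge(1-p)W_z(n)\quad\text{for all balanced $d$ with }|d_e|\le n_* .$$

The model is *smooth* in a region if, for every set $S$ of junctions there,

$$
\mathrm{Prob}(\text{no junction of $S$ is flat})\le p^{|S|}. \tag{8}
$$

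Let $N$ be the total current entering the junctions $(x,0)$ with $x>0$.

**Proposition 4.** *Fix $\theta,n_*,p$, and let $\varepsilon$ be small enough. There is a length $\ell$ with the following property. For a ground state and a long interval $I$ as in (b2), put $x_0=\lfloor|I|/\ell\rfloor-3$. Then there is a current model on $|x|,|i|\le x_0$, smooth on $|x|,|i|\le x_0-2$, in which $N$ plus a function of $\omega$ has the law of $M_I$.*

*Proof.* The auxiliary constants are chosen in the following order: a large $A$, a small $q$, a small $\eta$, a large integer $m$, and a small $\delta$. We put

$$b=\lceil\delta^{-2}\rceil,\qquad \ell=\lceil(A/\varepsilon)^{1/3}\rceil,\qquad\tau=\ell^2 ,$$

and finally take $\varepsilon$ small. Thus $\varepsilon\ell\tau=A+o(1)$ and $\varepsilon\tau=o(1)$. Distances are measured in trimers.

**The path measure.** We use the stirring representation [15]. Bond $j$ rings at Poisson rate $J_j$. At each ring, a fair coin decides whether the contents of its two sites are exchanged. The resulting trajectories are called *strands*. We call this the *free* law; it represents $e^{-tH_0}$.

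By the Perron-Frobenius theorem, the ground state $\psi$ may be taken non-negative. Weight the free law by $\psi$ at the initial and final times and by $\exp[-\int(V-E_L)dt]$. This gives a probability measure whose configuration at each time has law $\psi^2$.

**Groups and lines.** Place junction $z=(x,i)$ at time $t_i=i\tau$ and position $x\ell$, measured from the left end of $I$. Let $\varphi_z$ be a tent-shaped probability vector on the sites, centred there and of width $\ell^{3/4}$, which changes only across weak bonds. Then

$$\max\varphi_z\le C\ell^{-3/4},\qquad \sum_j\left(\varphi_z(j+1)-\varphi_z(j)\right)^2\le C\ell^{-9/4}.$$

We proceed upwards, row by row.

- The *base* of $z$ consists of $b$ independent samples from $\varphi_z$. The *group* of $z$ is the union of its base and the endpoints of its incoming lines, defined below. Let $g$ be its size.
- Follow the strands of the group during the *mixing period* $[t_i,t_i+\delta\tau]$. Call $z$ *confined* if they all stay within $\ell/4$ of $z$. In that case, the coins of rings between two of these strands in this period are *active*.
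- During $[t_i+\delta\tau,t_{i+1}]$, consider the strands of the group that stay in $[(x-\frac13)\ell,(x+\frac43)\ell]$ and end within $\delta\ell$ of $(x+1)\ell$. If $z$ is confined and there are at least $m$ of them, take the $m$ that end leftmost. Their portions in this time interval are the *lines* of the right outgoing edge. Otherwise this edge has no lines. The left edge is treated symmetrically, and edges leaving the array have no lines.

Let $m_e\in\{0,m\}$ be the number of lines of $e$, and let $n_e$ be the number of occupied ones. Changing an active coin only exchanges two strands of one group. It changes neither the sets of sites traced by the groups nor the lines.

Let $\omega$ record the ring times, the bases, all inactive coins, and the occupations off the lines at all times $t_i$ and $t_i+\delta\tau$. Let it also record an ordering of the lines of each edge, chosen uniformly among those listing the occupied lines first. Given $\omega$, the number $n_e$ then determines which lines are occupied.

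Summing over the active coins gives a current model with

$$
W_z(n)=Y_z(n)\,P_z(n)\prod_{e\text{ leaving }z}\binom{m_e}{n_e}. \tag{9}
$$

The binomial coefficients come from the orderings. The factor $P_z$ is the probability, over the active coins, that the initial occupation pattern of the group is carried into its final pattern.

The factor $Y_z$ comes from $V$. To see that this contribution factorizes, note that confined groups are spatially separated during mixing. The occupations of an unconfined group are fixed by $\omega$. Finally, lines of two different edges can be adjacent only if the edges share a junction, to which we assign their interaction. The values of $\ln Y_z$ differ by at most $C\varepsilon\tau(b+m)=o(1)$.

At time zero, $M_I-N$ is a function of $\omega$. It remains to prove (8).

**Sound junctions.** Let $F_z=\sum_j\varphi_z(j)(\nu_j-\rho)$. Call $z$ *sound* if the following conditions hold.

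1. At time $t_i$ we have $|F_z|\le\theta/2$.
2. The base consists of $b$ distinct sites off the lines, and the occupied fraction $f$ of the group lies in $[\theta/4,1-\theta/4]$.
3. The junction is confined, and both outgoing edges have lines.
4. On both outgoing edges, $|n_e/m-f|\le\eta$.
5. Reassign the occupations of the incoming and outgoing lines in any way that leaves the same number $r$ of particles in the initial and final patterns of the group. The transition probability between these patterns lies between $(1-\eta)\binom gr^{-1}$ and $(1+\eta)\binom gr^{-1}$.

Suppose that $z$ and its two lower neighbours are sound. Under a balanced change with total outgoing current $s$, the binomial coefficients in (9) are multiplied by $((1-f)/f)^s$, and $P_z$ by the inverse of this number. Both statements hold up to factors $1+O_{\theta,n_*}(\eta+1/m)$. Hence $z$ is flat for small $\eta$, large $m$ and small $\varepsilon$.

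**Estimates under the free law.** Any fixed number of strands, rescaled by $\ell$ in space and $\tau$ in time, are asymptotically independent Brownian motions. Their common diffusion constant is bounded above and below uniformly in $\gamma$.

To see this, use the coordinate that increases by $1/J_j$ across bond $j$. In this coordinate each strand is a martingale with jumps at most 1. The position modulo three mixes at a rate bounded below, so the quadratic variation per unit time tends uniformly to $\frac13\sum_{j=1}^3J_j^{-1}\in[\frac13,1]$.

The distance between two strands has drift 1 when they are adjacent, and drift 0 otherwise. Their expected time of adjacency up to time $t$ is therefore $O(\sqrt t)$, and so is their cross variation. The martingale central limit theorem [16] now applies along any sequence of parameters with convergent diffusion constant. This gives the uniformity.

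We claim that, for every past satisfying condition 1, the free probability that $z$ is unsound is at most $q$.

Condition 2 follows from the law of large numbers, since $b\gg m$. Confinement fails with probability at most $C(b+2m)e^{-c/\delta}+o(1)$. In the Brownian limit, each base strand independently qualifies for a given outgoing edge with probability at least $c\delta$. Since $b\delta\to\infty$, condition 3 has probability tending to one as $\delta\to0$.

For conditions 4 and 5, condition on everything in the mixing period except the coins of rings within the group. Let $\Pi$ be the conditional law of the bijection from the initial to the final sites of the group. Let $\mathsf d$ be its total variation distance from the uniform law.

If the strands starting at $j$ and $k$ share a ring, reversing the coin at their first common ring composes the bijection with the transposition $(jk)$. This operation is a measure-preserving involution. The expected distance between $\Pi$ and $\Pi\circ(jk)$ is therefore at most the probability that the two strands share no ring.

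Two strands cannot change their order without sharing a ring. So this probability is $o(1)$ for two base strands, and at most $C\sqrt\delta+o(1)$ for any pair in the group.

Number the group with the base first. A uniform permutation is a product of independent transpositions $(j\,U_j)$, with $U_j$ uniform on $\{1,\dots,j\}$. At most $2m$ of them involve a site outside the base. The triangle inequality gives

$$
\mathbb E\,\mathsf d\le Cm\sqrt\delta+o(1). \tag{10}
$$

The positions of the lines do not depend on the active coins. By the variance of the hypergeometric law, the probability that conditions 2 and 3 hold and 4 fails is at most $(2m\eta^2)^{-1}+\mathbb E\,\mathsf d$.

For a given initial pattern with $r$ particles, the final patterns violating the bounds in condition 5 form a fraction at most $2\mathsf d/\eta$ of all $\binom gr$ patterns. There are at most $2^{2m}$ reassignments at either end. Under condition 2 they change $\binom gr$ by at most a factor $C_{m,\theta}$. The actual final pattern is within $\mathsf d$ of uniform. So the probability that conditions 2 and 3 hold and 5 fails is at most $C_{m,\theta}\,\mathbb E\,\mathsf d/\eta$.

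Taking $m$ large, $\delta$ small and $\varepsilon$ small proves the claim.

**Estimates under the path measure.** Let $S$ be a set of junctions such that those in the same row $S_i$ are at least $4\ell$ apart. First we bound the probability that all of them satisfy condition 1 but are unsound.

Given the past, this event for $S_i$ depends only on the new bases and on the rings and coins $\mathcal W$ during $[t_i,t_{i+1}]$ in disjoint windows of radius $3\ell/2$. Given $\mathcal W$, the transfer operator $U_{\mathcal W}$ is a product of transpositions and of exponentials of $H-E_L$ with the $H_0$-terms of the windows removed. By the cutting estimate that gave (5),

$$\|U_{\mathcal W}\|\le\exp\left[C\tau(\varepsilon^{2/3}+\varepsilon\ell)|S_i|\right]\le e^{CA|S_i|}.$$

Let $v_i(\nu)\ge0$ be the weight accumulated up to time $t_i$, restricted to the required events in earlier rows and to the configuration $\nu$. Let $\pi_{\mathcal W}(\nu)\in[0,1]$ be the probability of the event for $S_i$, averaged over the bases and over the weighted pasts ending in $\nu$. By the claim, $\mathbb E\,\pi_{\mathcal W}(\nu)\le q^{|S_i|}$. Therefore

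$$\|v_{i+1}\|=\left\|\mathbb E\,U_{\mathcal W}(\pi_{\mathcal W}v_i)\right\|\le e^{CA|S_i|}\left(\mathbb E\|\pi_{\mathcal W}v_i\|^2\right)^{1/2}\le\left(e^{CA}\sqrt q\right)^{|S_i|}\|v_i\| .$$

The probability in question is thus at most $q_1^{|S|}$, with $q_1=e^{CA}\sqrt q$.

Next we bound the probability that all junctions of $S$ violate condition 1. For any choice of signs, put $F=\theta A\sum_{z\in S_i}\pm F_z$. Differentiating the norm of $e^{tF/\tau}e^{-t(H-E_L)}v$ gives

$$\ln\left\|e^Fe^{-\tau(H-E_L)}\right\|\le\tau\max\operatorname{spec}\left(F/\tau-H+E_L\right)+o(1)|S_i| .$$

Here we used that conjugation by $e^{tF/\tau}$ affects only weak bonds. It changes the Hermitian part of $H$ by $O(A^2\ell^{-9/4})=o(1/\tau)$ per junction.

Apply (5) with an interval $I_z$ of $\ell$ trimers around each $z$, and let $\bar\nu$ be the density there. The difference $F_z-(\bar\nu-\rho)$ is a combination of the $\nu_j-\nu_{j+1}$ with coefficients of modulus at most 1. By (7) and (6),

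$$\pm\frac{\theta A}\tau F_z-H^{I_z}\le\frac{\theta A}{\tau}|\bar\nu-\rho|-\varepsilon\ell(\bar\nu-\rho)^2+\frac{o(1)}\tau\le\frac{\theta^2A/4+o(1)}{\tau}.$$

The indicator of $|F_z|>\theta/2$ is at most $\sum_\pm\exp(\pm\theta AF_z-\theta^2A/2)$. Multiplying over the rows bounds the probability by $q_2^{|S|}$, with

$$q_2=2\exp\left[-\theta^2A/4+CA^{2/3}+o(1)\right].$$

We make $q_2$ small by the choice of $A$, and then $q_1$ small by the choice of $q$.

Finally, let $S$ be any set of non-flat junctions. Among these and their lower neighbours there are at least $|S|/3$ unsound junctions. At least $|S|/12$ of them are spaced as above and are of the same one of the two kinds. Thus the left side of (8) is at most $2\cdot8^{|S|}\max(q_1,q_2)^{|S|/12}$, which is at most $p^{|S|}$ for suitable $A$ and $q$. ∎

### 3.3. Renormalization of the current model

Distances now refer to the maximum norm on the lattice $\mathbb Z^2$ of faces. A junction is identified with a fixed corner of the corresponding unit square.

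**Proposition 5.** *For every $\alpha>0$ there are $n_*$ and $p>0$ such that the following holds for all large $\varrho$. If a current model is smooth within distance $\varrho$ of the origin, then for every function $a(\omega)$,*

$$\mathrm{Prob}\left(|N-a(\omega)|\le\sqrt{\alpha\ln\varrho}\right)\le\tfrac13 .$$

*Proof.* We add the gradient of an independent random integer surface to $n$. We then show that the height of this surface at the origin cannot be recovered from the sum.

**The auxiliary surface.** Take a large integer $\lambda_0$, and put

$$\lambda_{k+1}=\lceil\lambda_k^{11/10}\rceil,\qquad s_0=1,\qquad s_{k+1}=\lambda_ks_k,\qquad n_*=6\lambda_0,\qquad p=\tfrac12\lambda_0^{-10}.$$

Choose $K$ with $s_{K+1}\le\varrho/10<s_{K+2}$, and put $R_*=\lfloor\varrho/(10s_K)\rfloor$. Since $s_K\le\lambda_K^{10}$, we have $\lambda_K\le R_*\le\lambda_K^3$ and $\ln\lambda_K\ge c\ln\varrho$. Set $\varrho_K=R_*s_K$ and $\varrho_k=\varrho_{k+1}+3s_{k+1}$, so that $\varrho_0\le\varrho/2$.

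Functions on the grid $s_k\mathbb Z^2$ are extended bilinearly on its squares, and $\mathcal E(\Phi)=\int|\nabla\Phi|^2$.

For $k<K$, let $X_k$ be a random function on this grid. Within distance $\varrho_k$ of the origin, its values are independent centred Gaussians of variance $\lambda_k$, conditioned to lie in $[-\lambda_k,\lambda_k]$. Its other values are zero.

Let $X_K=t_*\chi_*$, where $t_*$ is uniform on $[-\lambda_K,\lambda_K]$. Here $\chi_*$ is a logarithmic cut-off on $s_K\mathbb Z^2$, supported within distance $\varrho_K$, with $0\le\chi_*\le1$, $\chi_*(0)=1$ and $\mathcal E(\chi_*)\le C/\ln R_*$.

All these variables are independent of each other and of $(\omega,n)$. Put

$$\Phi_k=X_k+\dots+X_K,\qquad D=\lfloor\Phi_0\rfloor,\qquad n^0=n+\nabla D,$$

where $(\nabla D)_e$ is the value on the face to the right of $e$ minus that on the left. Between neighbouring nodes of $s_k\mathbb Z^2$, the function $\Phi_{k+1}$ changes by at most $3\lambda_k^{1/10}$. Thus $|\nabla D|\le3\lambda_0$, and $\nabla D$ is balanced at each junction.

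**Induction hypothesis.** We construct increasing random records $\mathcal R_k$, containing $\omega$ and $n^0$, with the following two properties.

(A) Given $\mathcal R_k$, the law of $(X_k,\dots,X_K)$ has a density, relative to its original law, proportional to

$$
\exp\left[-\tfrac12y_k\mathcal E(\Phi_k)+Y(\Phi_k)\right]\prod_{x\in B_k}w_x(\Phi_k),\qquad 0\le y_k\le C\sum_{j<k}\lambda_j^{-2}. \tag{11}
$$

The linear functional $Y$, the set of *defects* $B_k\subset s_k\mathbb Z^2$ and the functions $w_x\ge0$ are determined by $\mathcal R_k$. Each $w_x$ depends only on the nodal values within distance $s_k$ of $x$. It is unchanged when one integer is added to all of them.

(B) If the points of $S$ are more than $10s_k$ apart, then

$$\mathrm{Prob}(S\subset B_k\mid X_k,\dots,X_K)\le\lambda_k^{-10|S|}.$$

To start, consider the junctions within distance $\varrho$. Let $c_z$ be the minimum of $W_z(n^0-d)$ over balanced $d$ with $|d_e|\le3\lambda_0$. Include $z$ in $B_0$, independently, with probability $1-c_z/W_z(n)$.

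Record $\omega$, $n^0$ and $B_0$. The likelihood of $D$ is proportional to

$$\prod_{z\notin B_0}c_z\prod_{z\in B_0}\left(W_z(n^0-\nabla D)-c_z\right)_+ .$$

This is (A) with $y_0=0$. A flat junction is included with probability at most $p$. Hence (8) gives the bound $(2p)^{|S|}$, which is (B).

**One step.** Use units in which $s_k=1$, and write $\lambda=\lambda_k$, $X=X_k$, $\Phi=\Phi_{k+1}$, $y=y_k\le1$ and $R=\lambda^{1/4}$.

Join defects at distance at most $\lambda$, and call the components *clusters*. A cluster is *small* if its diameter is at most 10. Choose a point $v$ in each small cluster. If $|v|>\varrho_{k+1}+2\lambda$, then $\Phi$ vanishes nearby. We ignore such clusters, because their factors become constant when $X$ is recorded.

For every other small cluster, let $Q$ and $Q_0$ be the sets of nodes within distance $R$ and 11 of $v$, respectively. The boxes $Q$ are well separated from each other and from all other clusters, and all their nodes carry Gaussian variables. Record $X$ outside these boxes.

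Let $\chi$ be a logarithmic cut-off with values in $[0,1]$, equal to 1 on $Q_0$ and 0 outside $Q$, with $\mathcal E(\chi)\le C/\ln\lambda$. Let $\zeta$ be the nodal function equal to $\Phi-\Phi(v)$ on $Q_0$ and zero elsewhere. Then $|\zeta|\le C\lambda^{1/10}$. On $Q$, make the change of variables

$$X=\xi+t\chi-\zeta,\qquad t=X(v),\qquad\xi(v)=0,$$

which has unit Jacobian. On $Q_0$ we have $\Phi+X=\xi+t+\Phi(v)$. We record $\xi$ and $u=t+\Phi(v)\bmod1$. The factors $w_x$ of this cluster then become constant.

The Gaussian factor in (11) and the Gaussian densities of $X$ combine into $e^{-\mathcal Q}$. Here $\mathcal Q$ is a polynomial of degree two in $\Phi$ and the variables $t$, with quadratic part

$$\frac y2\,\mathcal E\Big(\Phi+\sum(t\chi-\zeta)\Big)+\frac1{2\lambda}\sum\|t\chi-\zeta\|^2 .$$

The sums run over the boxes, and the norm is the $\ell^2$ norm of the nodal values. Different variables $t$ do not couple. Completing the squares gives

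$$\mathcal Q=\mathcal Q_0(\Phi)+\sum\frac\kappa2\left(t-t_0(\Phi)\right)^2,\qquad \lambda^{-1}\le\kappa=y\mathcal E(\chi)+\frac{\|\chi\|^2}\lambda\le\frac{Cy}{\ln\lambda}+C\lambda^{-1/2}.$$

The affine function $t_0$ depends only on differences of $\Phi$ within distance $R+1$ of $v$. By the Cauchy-Schwarz inequality, for every possible $\Phi$,

$$
|t_0(\Phi)-t_0(0)|\le C\kappa^{-1/2}R\lambda^{1/10}\le C\lambda^{17/20}. \tag{12}
$$

The quadratic part of $\mathcal Q_0$ is bounded by that of $\mathcal Q$ at $t=0$. The latter exceeds $\frac y2\mathcal E(\Phi)$ by at most $C\sum_v\max_{\text{near }v}|\nabla\Phi|^2$.

Now $\Phi$ is bilinear on squares of side $\lambda$. On each such square, $\max|\nabla\Phi|^2\le C\lambda^{-2}\int|\nabla\Phi|^2$, and only boundedly many clusters are nearby. Hence the quadratic part of $\mathcal Q_0$ is at most $\frac12y_{k+1}\mathcal E$, where

$$
y_{k+1}=y_k+C\lambda_k^{-2}. \tag{13}
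$$

Write the difference of these two forms as $\frac12\|U\Phi\|^2$, and record $U\Phi$ plus an independent standard Gaussian vector. This restores exactly the Gaussian factor in (11). The increments in (13) are summable.

Summation over $t$ leaves, for each box, a factor proportional to

$$w(\Phi)=\sqrt{\frac\kappa{2\pi}}\sum_{t\in u-\Phi(v)+\mathbb Z}e^{-\kappa(t-t_0(\Phi))^2/2}\;\mathbf 1\Big[\max_Q|\xi+t\chi-\zeta|\le\lambda\Big].$$

It is local, and invariant under integer shifts of $\Phi$.

Call the box *regular* if $\max|\xi|\le\lambda/2$ and $|t_0(0)|\le\lambda/8$. This property is determined by the record. In a regular box the indicator equals 1 for $|t|\le\lambda/3$. By (12) and the Poisson summation formula,

$$|w(\Phi)-1|\le Ce^{-2\pi^2/\kappa}+Ce^{-c\lambda}\le\lambda^{-50}$$

for every possible $\Phi$, if $\lambda_0$ is large.

*Erase* a regular box with probability $(1-\lambda^{-50})/w(\Phi)$, independently for each box, and record the outcome. An erased box leaves a constant factor. Any other box leaves the factor $w$ or $(w-1+\lambda^{-50})_+$.

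Move the unerased boxes and the defects of the large clusters to their nearest nodes of $\lambda\mathbb Z^2$, multiplying factors that reach the same node. These nodes form $B_{k+1}$. This proves (A) at level $k+1$.

To prove (B), suppose that a box is not erased although $\max_Q|X|\le\lambda/32$. Then either it is regular and the erasure fails, or

$$\max|\xi|\le\lambda/2,\qquad|t_0(0)|>\lambda/8,\qquad|t|\le\lambda/32 .$$

Call either event an *accident*. In the second case, moving $t$ by $\lceil\lambda/32\rceil$ towards $t_0(\Phi)$ respects the indicator and multiplies the weight by at least $e^{c\kappa\lambda^2}\ge e^{c\lambda}$.

Condition on $\mathcal R_k$, on $X_{k+1},\dots,X_K$, on $X$ outside the boxes, and on all $\xi$ and $u$. The boxes are then independent, and each accident has probability at most $3\lambda^{-50}$.

Every point of $B_{k+1}$ has one of the following within distance $3\lambda$:

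- an accident;
- two points of $B_k$ more than 10 apart;
- a node where $|X|>\lambda/32$.

For points more than $10\lambda$ apart, these neighbourhoods are more than $4\lambda$ apart. Fix an alternative for each point. Integrate the accidents first, then apply (B) to the pairs, and finally use the independence of the values of $X$. Summing over the alternatives gives, per point, the bound

$$C\lambda^{-50}+C\lambda^4\lambda^{-20}+C\lambda^2e^{-c\lambda}\le\lambda_{k+1}^{-10}.$$

This completes the induction.

**The last scale.** Consider the event that the origin lies in no box $Q$ at any level, and that $B_K$ has no point within distance $\varrho_K+s_K$. It is determined by $\mathcal R_K$. By (B), it fails with probability at most

$$C\sum_k\lambda_k^{1/2-10}+CR_*^2\lambda_K^{-10}\le\tfrac18 .$$

On this event all $X_k(0)$ with $k<K$ are recorded. Since $N(n)=N(n^0)+D(0)$, the inequality $|N-a(\omega)|\le\sqrt{\alpha\ln\varrho}$ confines $t_*$ to an interval $J$ of length $\sigma=3\sqrt{\alpha\ln\varrho}$ determined by the record.

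By (11), the conditional density $f$ of $t_*$ on $[-\lambda_K,\lambda_K]$ is the exponential of a quadratic polynomial, with

$$-(\ln f)''=\kappa_*=y_K\mathcal E(\chi_*)\le\frac{C}{\lambda_0^2\ln\varrho}.$$

For $|t|\le\lambda_K-8\sigma$ and $j=1,\dots,8$, it follows that

$$f(t)\le\tfrac12e^{32\kappa_*\sigma^2}\left[f(t+j\sigma)+f(t-j\sigma)\right].$$

Integrate over such $t$ in $J$ and sum over $j$. The sixteen translates of $J$ are disjoint, so the resulting conditional probability is at most $e^{32\kappa_*\sigma^2}/16$. This is at most $1/8$ if $\lambda_0^2\ge C\alpha$.

The remaining values of $t_*$ have unconditional probability $8\sigma/\lambda_K$, which tends to zero as $\varrho\to\infty$. The total is less than $1/3$ for large $\varrho$. ∎

### 3.4. Results

Choose $n_*$ and $p$ from Proposition 5, with $2\alpha$ in place of $\alpha$. Choose $c_2$ so that Proposition 4 applies for $\varepsilon\le c_2$.

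Take $\varrho=\lfloor x_0/4\rfloor$. For long intervals $\ln\varrho\ge\frac12\ln|I|$, and (2) follows for every $\rho\in[\theta,1-\theta]$. This range contains the fields in (b2), which is thus proved.

By Lemma 1 and Markov's inequality, (2) cannot hold in the interior of a plateau. So there is no plateau in this range of fields.

Finally, Lemma 3 for the whole chain and $e_0\le0$ show that the limiting density is $\rho+o(1)$. Decreasing $c_2$ if necessary, the density is below $2\theta$ at $\rho=\theta$ and above $1-2\theta$ at $\rho=1-\theta$. The magnetization is monotone in $h$. Any plateau with $|M|\le\mu M_S$ would therefore lie inside the range just excluded. This proves (b1).

In particular, take $\mu=1/2$ and $1+\Delta\le c_2$. The plateau at $M_S/3$ is present for $\gamma\le c_1(1+\Delta)$ and absent for all $\gamma\ge(1+\Delta)/c_2$. Every transition point between the two regions satisfies

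$$
c_1(1+\Delta)\le\gamma_c\le(1+\Delta)/c_2 . \tag{14}
$$

## 4. Summary and discussion

We have proved that the trimerized chain (1) has both a plateau region and a no-plateau region at $M=M_S/3$. Equation (14) shows that the boundary between them reaches the point $(\Delta,\gamma)=(-1,0)$, as found numerically in [4], and does so at a linear rate. The no-plateau result is uniform in large $\gamma$ and covers every magnetization up to any fixed fraction of saturation.

Equation (2) gives $\operatorname{Var}M_I\ge\frac23\alpha\ln|I|$. At fixed $M$, this variance is minus the sum of the connected correlations $\langle S_j^z;S_k^z\rangle$ over $j$ inside and $k$ outside $I$. These correlations therefore admit no bound, uniform in $L$, by a power $|j-k|^{-s}$ with $s>2$. In the continuum theory of [4], the coefficient of $\ln|I|$ is proportional to the Gaussian coupling. The freedom to take $\alpha$ arbitrarily large agrees with the criterion used there, that the plateau disappears when this coupling is large.

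We have not optimized the constants, and the proof gives only a very small $c_2$. It does not reach $\Delta=1$, where $\gamma_c=15.4$ remains a numerical result. Nor does it prove that there is only one transition for each $\Delta$, or that the plateau width closes with the BKT singularity.
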